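# Hidden sets of arbitrary cardinality and the density of spaces of convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh and Hetman proved that a component of the space of closed convex subsets of a Banach space either consists of approximatively polyhedral sets, or contains a positively hiding set and has density at least $\mathfrak c$. We extend this theorem to all infinite cardinals, with a loss of one cardinal that cannot be avoided in ZFC. We replace the bound $\mathfrak c$ by two-sided estimates. They give the exact density of every component in a weakly compactly generated space, and of the component of bounded sets in every Banach space. We also give consistent negative answers to two problems of Banakh, Hetman and Sakai.

## 1. Introduction

Throughout, $X$ is a real Banach space with closed unit ball $B$, and $C\subset X$ is a nonempty closed convex set. The *component* $\mathcal H_C$ is the space of closed convex sets at finite Hausdorff distance from $C$, with the Hausdorff metric $d_H$. The bounded sets form the component $\mathcal H_0$. Put
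$$\sigma_C(f)=\sup f(C),\qquad V^*=\{f\in X^*:\sigma_C(f)<\infty\},\qquad L=\bigcap_{f\in V^*}\ker f .$$
The cone $V^*$ and the lineality space $L$ depend only on the component.

A convex set $A$ *positively hides* a family $(a_i)_{i\in I}$ if $\inf_i\operatorname{dist}(a_i,A)>0$ and $[a_i,a_j]\cap A\ne\emptyset$ for $i\neq j$. A set is *polyhedral* if it is a finite intersection of closed half-spaces. It is *approximatively polyhedral* if it is a $d_H$-limit of polyhedral sets.

### Previous results

Extending finite-dimensional work of Klee, Banakh and Hetman proved the following.

**Theorem [BH].** *The following are equivalent:*

- *$C$ is approximatively polyhedral;*
- *$\mathcal H_C$ contains a polyhedral set;*
- *no member of $\mathcal H_C$ positively hides an infinite family;*
- *$\mathcal H_C$ is separable;*
- *$\operatorname{dens}\mathcal H_C<\mathfrak c$.*

Their motivating problem was to calculate $\operatorname{dens}\mathcal H_C$. Banakh, Hetman and Sakai [BHS] showed that a nonseparable component is homeomorphic to a Hilbert space, so its density determines its topology. For infinite-dimensional $X$ they also proved
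$$2^{\operatorname{dens}(X^*,w^*)}\le\operatorname{dens}\mathcal H_0\le 2^{\operatorname{dens}X}.$$
This determines $\operatorname{dens}\mathcal H_0$ in weakly Lindelöf determined (WLD) spaces, and in particular in weakly compactly generated (WCG) spaces. The density of $\mathcal H_0$ had been studied earlier in [GJM].

A space has the *Kunen–Shelah property* if every closed convex subset is a countable intersection of closed half-spaces. By [GJMMP], this is equivalent to the absence of an uncountable bounded set each point of which lies outside the closed convex hull of the others. If $X$ has this property and $|X^*|=\mathfrak c$, then all nonseparable components have density $\mathfrak c$ [BHS]. Problems 1.1 and 1.2 of [BHS] ask:

- **(Q1)** Is $|X^*|\le\mathfrak c$ for every space with the Kunen–Shelah property?
- **(Q2)** Does every component, in particular $\mathcal H_0$, have density of the form $2^\kappa$ or $2^{<\kappa}$?

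Here $\lambda^{<\kappa}=\sup_{\mu<\kappa}\lambda^\mu$. As noted in [BHS], the answer to (Q1) is positive in models of Todorčević, and the answer to (Q2) is positive under GCH.

### New results

We use two cardinals.

- $h(C)$ is the least infinite $\kappa$ such that no member of $\mathcal H_C$ positively hides a family of size $\kappa$.
- $p(C)$ is the least infinite $\kappa$ such that every member of $\mathcal H_C$ is a $d_H$-limit of intersections of fewer than $\kappa$ closed half-spaces.

The theorem of [BH] says that $h(C)=\aleph_0$ if and only if $p(C)=\aleph_0$, that $\mathcal H_C$ is then separable, and that otherwise $\operatorname{dens}\mathcal H_C\ge\mathfrak c$. We use this countable case as known.

**Theorem A.** *Let $C$ be a nonempty closed convex set in a Banach space $X$.*

1. *$h(C)\le p(C)\le h(C)^+$.*
2. *If $C$ is not approximatively polyhedral, then*
$$|V^*|^{\aleph_0}\le |V^*|^{<h(C)}\le\operatorname{dens}\mathcal H_C\le |V^*|^{<p(C)}.$$
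3. *We have $h(C)=p(C)$, so that part 2 gives the exact density, in each of these cases:*
   - *(a) $C$ is bounded;*
   - *(b) $X$ is WCG;*
   - *(c) $h(C)$ is weakly compact, or singular of uncountable cofinality;*
   - *(d) $h(C)=\aleph_1$ and Martin's axiom $\mathrm{MA}_{\aleph_1}$ holds.*

In particular, $\operatorname{dens}\mathcal H_0=|X^*|^{<h(\{0\})}$ for every infinite-dimensional Banach space.

**Theorem B.** *Suppose $C$ is not approximatively polyhedral, and let $d=\operatorname{dens}(X/L)$. If $X$ is WCG, or if $X$ is WLD and $d\ne\aleph_1$, then*
$$h(C)=p(C)=d^+,\qquad \operatorname{dens}\mathcal H_C=|\mathcal H_C|=2^d.$$

Together with [BHS], this completes the topological classification of components in WCG spaces, hence in reflexive spaces. The next result shows that neither the successor in Theorem A nor the exception in Theorem B can be removed in ZFC.

**Theorem C.** *Assume Jensen's principle $\diamondsuit$. There are a WLD space $X$ of density $\aleph_1$ and a closed convex cone $C\subset X$ with $L=\{0\}$ such that*
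$$h(C)=\aleph_1,\qquad p(C)=\aleph_2,\qquad \operatorname{dens}\mathcal H_C=\mathfrak c<2^{\aleph_1}.$$

Thus the exact analogue at $\aleph_1$ of the Banakh–Hetman characterization is independent of ZFC. Finally, the base $|V^*|$ in Theorem A cannot be replaced by $2$.

**Theorem D.** *Under $\diamondsuit$ there is a Banach space with the Kunen–Shelah property and $|X^*|=2^{\mathfrak c}$. It is also consistent with ZFC that some space with the Kunen–Shelah property satisfies*
$$2^{\aleph_0}<\operatorname{dens}\mathcal H_0<2^{\aleph_1}.$$
*Hence (Q1) consistently has a negative answer, and (Q2) is independent of ZFC.*

## 2. Preliminaries

The Hahn–Banach theorem gives
$$\operatorname{dist}(x,A)=\max_{\|f\|\le1}\big(f(x)-\sigma_A(f)\big).\tag{1}$$
Put $\Sigma=\{f\in V^*:\|f\|\le1\}$. If the support functions of the closed convex sets $A,A'$ are finite exactly on $V^*$, then
$$d_H(A,A')=\sup_{f\in\Sigma}|\sigma_A(f)-\sigma_{A'}(f)|.\tag{2}$$

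Every member of $\mathcal H_C$ is the preimage of a closed convex subset of $X/L$. This quotient has weight at most $d=\operatorname{dens}(X/L)+\aleph_0$. Hence every member is an intersection of at most $d$ half-spaces, and
$$p(C)\le d^+,\qquad |\mathcal H_C|\le2^d.\tag{3}$$

For $A\in\mathcal H_C$ and $F\subset V^*$, let $A_F=\{x:f(x)\le\sigma_A(f)\text{ for all }f\in F\}$.

**Lemma 1.** *For $A\in\mathcal H_C$ and $\varepsilon>0$ there is $F\subset V^*$ with $|F|<p(C)$ and $d_H(A,A_F)\le\varepsilon$. Consequently $h(C)\le p(C)$.*

*Proof.* Choose an intersection $P$ of fewer than $p(C)$ half-spaces within $\varepsilon/2$ of $\overline{A+(\varepsilon/2)B}$. By (2), $A\subset P\subset\overline{A+\varepsilon B}$. If $F$ is the set of functionals defining $P$, then $A\subset A_F\subset P$.

Suppose $A$ hides points $a_i$, $i\in I$, at distance greater than $\varepsilon$. Each $a_i$ violates an inequality defining $A_F$. No two violate the same one, since the segment joining them meets $A$. So $|I|\le|F|<p(C)$. ∎

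Let $\|y\|_C=\sup_{f\in\Sigma}|f(y)|\le\|y\|$. A *system with gap $\eta>0$* is an infinite family $(y_i,f_i)_{i\in I}$ in $X\times\Sigma$ such that
$$\sup_i\|y_i\|_C<\infty,\qquad f_i(y_i)\ge f_i(y_j)+\eta\quad(i\ne j).$$

**Lemma 2.** *If there is a system of size $\kappa$, then $\kappa<h(C)$.*

*Proof.* Let $Y=\operatorname{conv}\{(y_i+y_j)/2:i\ne j\}$ and $A=\overline{C+Y}$. Then $\sigma_A=\sigma_C+\sigma_Y$, so $A\in\mathcal H_C$ by (2). Also $\sigma_Y(f_i)\le f_i(y_i)-\eta/2$.

Choose $c_i\in C$ with $f_i(c_i)>\sigma_C(f_i)-\eta/4$, and put $a_i=c_i+y_i$. Then $\operatorname{dist}(a_i,A)\ge\eta/4$ by (1), and $(a_i+a_j)/2\in A$ for $i\ne j$. ∎

We also use Hajnal's free set theorem [H]. It says that if $\mu<\lambda$ are infinite cardinals and $S_\alpha\subset\lambda$ has size less than $\mu$ for each $\alpha<\lambda$, then there is a *free* set $I\subset\lambda$ of size $\lambda$. Free means that $\beta\notin S_\alpha$ for all distinct $\alpha,\beta\in I$.

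## 3. The density estimates

We first show that the cap over a single point contains many convex sets, separated by an absolute constant.

**Lemma 3.** *Let $A\in\mathcal H_C$ and $\operatorname{dist}(a,A)=1$. Suppose $z+B\subset A$ for some $z$ with $\|z-a\|\le3$. Then there are a set $G\subset V^*$ with $|G|\ge2$ and $V^*\subset\overline{\operatorname{span}}\,G$ (norm closure), and closed convex sets*
$$A\subset E_g\subset\overline{\operatorname{conv}}(A\cup\{a\})\qquad(g\in G),$$
*such that $d_H(E_g,E_{g'})\ge1/32$ for $g\ne g'$.*

*Proof.* Translate so that $a=0$. The sets
$$Q=\{g:\|g\|\le1,\ \sigma_A(g)\le0\},\qquad N=\operatorname{conv}(Q\cup-Q)$$
are convex and weak\* compact. By (1) there is $g_0\in Q$ of norm one with $\sigma_A(g_0)=-1$. If $f\in V^*$, then $g_0/2+tf\in Q$ for small $t>0$. Thus $V^*\subset\operatorname{span}Q$.

Let $G\subset Q$ be a maximal set that contains $0$ and $g_0$ and satisfies $g-g'\notin\frac12N$ for distinct $g,g'\in G$. Maximality gives $Q\subset G+\frac12N$, so $N\subset\operatorname{span}G+\frac12N$. Iterating, $N\subset\operatorname{span}G+2^{-n}N$ for all $n$. Hence $V^*\subset\overline{\operatorname{span}}\,G$.

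For $g\in G$ put $u_g=-(g_0+g)$. Then $\|u_g\|\le2$ and $u_g\ge1$ on $A$. Define
$$E_g=\overline{\operatorname{conv}}(A\cup\{0\})\cap\{u_g\ge1\}.$$

Let $g\ne g'$. By separation there is $x\in X$ with $(g-g')(x)>1/2$ and $|f(x)|\le1$ for all $f\in Q$. Normalizing $f$ shows that $|f(x)|\le\|f\|$ on $Q$. Since $z+B\subset A$, we also have $f(z)+\|f\|\le0$ on $Q$. Therefore
$$-4\le f(z\pm x)\le0\qquad(f\in Q).$$
By the bipolar theorem, both points $z\pm x$ lie in the closed cone generated by $A$.

One of these points, call it $y$, satisfies $|u_g(y)-u_{g'}(y)|>1/2$. Both $u_g(y)$ and $u_{g'}(y)$ lie in $[0,8]$. So, after interchanging $g$ and $g'$ if necessary,
$$u_{g'}(y)<\tfrac{15}{16}u_g(y).$$
This inequality is strict and homogeneous, so it also holds at some $w\in A$. The point $v=w/u_g(w)$ belongs to $E_g$, and $u_{g'}(v)<15/16$. Thus $\operatorname{dist}(v,E_{g'})\ge1/32$. ∎

**Proof of Theorem A(2).** By [BH], $h(C)>\aleph_0$, which gives the first inequality. Since $C\ne X$, we have $|V^*|\ge\mathfrak c$. By Lemma 1, the sets defined by fewer than $p(C)$ inequalities $f\le t$, with $(f,t)\in V^*\times\mathbb R$, include a dense subset of $\mathcal H_C$. This gives the last inequality.

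For the middle inequality, let $A_0\in\mathcal H_C$ positively hide $(a_i)_{i<\kappa}$, with $\kappa$ infinite. Then
$$\text{each }f\in X^*\text{ satisfies }f(a_i)>\sigma_{A_0}(f)\text{ for at most one }i.\tag{4}$$
Multiply the norm by a constant and move each $a_i$ towards a point of $A_0$, so that $\operatorname{dist}(a_i,A_0)=2$ for all $i$. This preserves (4), and (4) then also holds for $A=\overline{A_0+B}$. Lemma 3 applies to each pair $(A,a_i)$ and gives sets $E_{i,g}$, $g\in G_i$.

For $s\in\prod_iG_i$ let $E_s=\overline{\operatorname{conv}}\bigcup_iE_{i,s(i)}$. This set is within distance 1 of $A$. If $f(a_i)>\sigma_A(f)$, then $\sigma_{E_s}(f)=\sigma_{E_{i,s(i)}}(f)$ by (4). For every other $f$, we have $\sigma_{E_{i,g}}(f)=\sigma_A(f)$ for all $g$. Hence
$$d_H(E_s,E_{s'})\ge\sup_i d_H(E_{i,s(i)},E_{i,s'(i)})\ge 1/32\qquad(s\ne s').$$

Let $\tau$ be the norm density of $V^*$. If $\tau$ is uncountable, then $|G_i|\ge\tau$, and in any case $|G_i|\ge2$. Since $|V^*|\le\tau^{\aleph_0}$,
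$$\operatorname{dens}\mathcal H_C\ge\prod_{i<\kappa}|G_i|\ge\tau^\kappa=|V^*|^\kappa .\qquad∎$$

## 4. From half-spaces to hidden sets

Theorem A(1) is a convex counterpart of Šapirovskiĭ's theorem that the hereditary density of a compact space is at most the successor of its spread.

### The construction

Let $\kappa<p(C)$ be uncountable. Assume that $\operatorname{cf}\kappa>\omega$ or that $C$ is bounded. There are $A\in\mathcal H_C$ and $\varepsilon>0$ with $d_H(A,A_F)>\varepsilon$ whenever $|F|<\kappa$. Translate so that $0\in A$. By convexity, each such $A_F$ contains a point at distance exactly $\varepsilon$ from $A$. Moreover, there is $R\ge\varepsilon$ such that
$$\text{if }|F|<\kappa,\text{ then some }x\in A_F\text{ has }\|x\|\le R\text{ and }\operatorname{dist}(x,A)=\varepsilon.\tag{5}$$
This is clear if $A$ is bounded. If $\operatorname{cf}\kappa>\omega$ and a set $F_R$ refuted (5) for each integer $R$, then $\bigcup_RF_R$ would give a contradiction.

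Put $\theta=\varepsilon/(8R)$ and consider the weak\* compact set
$$\Omega=\{(f,t)\in X^*\times\mathbb R:\|f\|\le1,\ \sigma_A(f)\le t\le R\}.$$
By recursion on $\alpha<\kappa$ we choose increasing sets $D_\alpha\subset\Omega$ with $|D_\alpha|\le|\alpha|+\aleph_0$, points $x_\alpha\in X$, and points $k_\alpha=(f_\alpha,t_\alpha)\in\Omega$. Write
$$\phi_\alpha(f,t)=f(x_\alpha)-t.$$

At stage $\alpha$, choose $D_\alpha$ containing all earlier $D_\beta$ and $k_\beta$, such that its image under $(\phi_\beta)_{\beta<\alpha}:\Omega\to\mathbb R^\alpha$ is dense in the image of $\Omega$. This is possible because $\mathbb R^\alpha$ has weight at most $|\alpha|+\aleph_0$. Obtain $x_\alpha$ by applying (5) to the functionals occurring in $D_\alpha$, and then obtain $k_\alpha$ from (1). We get
$$-2R\le\phi_\alpha\le\varepsilon\text{ on }\Omega,\qquad \phi_\alpha\le0\text{ on }D_\alpha,\qquad\phi_\alpha(k_\alpha)=\varepsilon.$$

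By compactness, for each $k\in\Omega$ and $\alpha<\kappa$ there is $k^\alpha\in\overline{D_\alpha}$ with
$$\phi_\beta(k^\alpha)=\phi_\beta(k)\quad(\beta<\alpha),\qquad \phi_\beta(k^\alpha)\le0\quad(\beta\ge\alpha).\tag{6}$$
Let $S(k)=\{\alpha:\phi_\alpha(k)\ge\varepsilon/2\}$. Note that $S(k_\alpha)\subset[0,\alpha]$.

**Lemma 4.** *In this construction:*

- *(i) an infinite set $I$ that is free for $\alpha\mapsto S(k_\alpha)$ yields a system of size $|I|$;*
- *(ii) if $S(k)$ is infinite, there is a system of size $|S(k)|$;*
- *(iii) if $C$ is bounded, there is a system of size $\kappa$.*

For $\kappa=\aleph_1$, part (iii) is essentially the theorem of [GJMMP] quoted above.

*Proof.* (i) For distinct $\alpha,\beta\in I$,
$$f_\alpha(x_\alpha)-f_\alpha(x_\beta)=\phi_\alpha(k_\alpha)-\phi_\beta(k_\alpha)\ge\varepsilon/2.$$

(ii) Let $\mu=|S(k)|$. By the pigeonhole principle there is $c\ge\varepsilon/2$ such that $\mu$ indices $\alpha$ satisfy $c\le\phi_\alpha(k)\le c+\theta\varepsilon/4$. Among them choose $\alpha_i<\beta_i$, $i<\mu$, with $\beta_i<\alpha_j$ for $i<j$. Put
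$$y_i=x_{\alpha_i}-\theta x_{\beta_i},\qquad\psi_i=\phi_{\alpha_i}-\theta\phi_{\beta_i},$$
and let $g_i\in\Sigma$ be the first coordinate of $k^{\beta_i}$. By (6),
$$\psi_i(k^{\beta_i})\ge c,\qquad
\psi_j(k^{\beta_i})\le\begin{cases}c+\theta\varepsilon/4-\theta\varepsilon/2,&j<i,\\ 2R\theta=\varepsilon/4,&j>i.\end{cases}$$
Since $g_i(y_i)-g_i(y_j)=\psi_i(k^{\beta_i})-\psi_j(k^{\beta_i})$, the family $(y_i,g_i)$ is a system with gap $\theta\varepsilon/4$.

(iii) Let $l_\alpha=(k_\alpha)^\alpha$, with first coordinate $f'_\alpha$. The number $\phi_\beta(k_\alpha)-\theta\phi_\beta(l_\alpha)$ is at least $\varepsilon$ for $\beta=\alpha$. It is at most $(1-\theta)\varepsilon$ for $\beta<\alpha$, and at most $\varepsilon/4$ for $\beta>\alpha$. As $V^*=X^*$, the pairs $\big(x_\alpha,\frac12(f_\alpha-\theta f'_\alpha)\big)$ form a system with gap $\theta\varepsilon/2$. ∎

**Lemma 5.** *If $\mu$ is infinite and $\mu^+<p(C)$, there is a system of size $\mu$.*

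*Proof.* Run the construction with $\kappa=\mu^+$. If some $S(k)$ has size at least $\mu$, use Lemma 4(ii). Otherwise use Hajnal's theorem and Lemma 4(i). ∎

Lemmas 1, 2 and 5, with $\mu=h(C)$, prove **Theorem A(1)**.

### Proof of Theorem A(3)(a), (c), (d)

Suppose $\kappa=h(C)<p(C)$. By [BH], $\kappa$ is uncountable. In each case we find a system of size $\kappa$, contradicting Lemma 2.

*The set $C$ is bounded.* Apply Lemma 4(iii).

*The cardinal $\kappa$ is weakly compact.* Colour each pair $\alpha<\beta$ according to whether $\alpha\in S(k_\beta)$, and take a homogeneous set $I$ of size $\kappa$. Either $I$ is free, or $I\subset S(k)$ for a cluster point $k$ of the net $(k_\beta)_{\beta\in I}$. Lemma 4 applies in both cases.

*The cardinal $\kappa$ is singular and $\nu=\operatorname{cf}\kappa>\omega$.* By Lemma 5 there are systems of every infinite size below $\kappa$. Scale them so that all their vectors have $\|y\|_C\le1$. Since $\nu>\omega$, a single gap $\eta\in(0,1]$ works for cofinally many sizes, hence for all of them.

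Take such systems $(y_i,f_i)_{i<\nu}$ and $(y_{i\alpha},f_{i\alpha})_{\alpha<\kappa_i}$, where $\sup_{i<\nu}\kappa_i=\kappa$. Put $r=\eta/8$. By the pigeonhole principle we may assume $|f_i(y_{i\alpha}-y_{i\beta})|\le r\eta/2$ for all $i,\alpha,\beta$. Let
$$z_{i\alpha}=y_i+ry_{i\alpha},\qquad g_{i\alpha}=f_i+rf_{i\alpha}.$$
For $i\ne j$ we have $g_{i\alpha}(z_{i\alpha}-z_{j\beta})\ge\eta-6r=\eta/4$. For $\alpha\ne\beta$ we have $g_{i\alpha}(z_{i\alpha}-z_{i\beta})\ge r^2\eta/2$. So $(z_{i\alpha},g_{i\alpha}/2)$ is a system of size $\kappa$.

*The cardinal $\kappa$ is $\aleph_1$ and $\mathrm{MA}_{\aleph_1}$ holds.* By Lemma 4(ii) we may assume that every $S(k)$ is countable. We show that the finite free sets form a ccc poset, by a variant of the Baumgartner–Malitz–Reinhardt argument for specializing trees.

Given an uncountable antichain, apply the $\Delta$-system lemma, remove the root and thin out. This gives free sets $q_\xi$, $\xi<\omega_1$, of a common size $n$, such that for $\xi<\zeta$ we have $\max q_\xi<\min q_\zeta$ and $q_\xi\cup q_\zeta$ is not free. Thus $q_\xi$ meets $\bigcup_{\beta\in q_\zeta}S(k_\beta)$.

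Let $(l_1,\dots,l_n)\in\Omega^n$ be a cluster point of the tuples $(k_\beta)_{\beta\in q_\zeta}$ as $\zeta\to\omega_1$. The preceding condition on the tuple is closed. So each of the disjoint sets $q_\xi$ meets the countable set $S(l_1)\cup\dots\cup S(l_n)$, which is impossible.

Under $\mathrm{MA}_{\aleph_1}$, ccc posets have the Knaster property. Hence uncountably many singletons are pairwise compatible. They form an uncountable free set, and Lemma 4(i) applies. ∎

## 5. Proof of Theorem B

We use two standard facts; see [FGMZ]. A WLD space has a linearly dense subset $\Gamma$ such that each $f\in X^*$ vanishes at all but countably many points of $\Gamma$. In a WCG space, $\Gamma$ can be chosen so that $(f(\gamma))_{\gamma\in\Gamma}\in c_0(\Gamma)$ for every $f$.

It suffices to prove $h(C)>d$, since the rest then follows from (3), Lemma 1 and Theorem A(2). For $d=\aleph_0$ this is [BH].

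Let $d$ be uncountable. There is a set $\Gamma'\subset\Gamma\setminus L$ of size $d$. For $\gamma\in\Gamma'$ we have $\|\gamma\|_C>0$. Choose $y_\gamma=\pm\gamma/\|\gamma\|_C$ and $f_\gamma\in\Sigma$ with $f_\gamma(y_\gamma)>3/4$. The sets
$$S_\gamma=\{\gamma'\in\Gamma':f_\gamma(y_{\gamma'})\ge1/2\}$$
are countable. If $X$ is WCG and $d=\aleph_1$, shrink $\Gamma'$ to an uncountable set on which $\|\gamma\|_C$ is bounded away from zero. The sets $S_\gamma$ are then finite.

In this case, and also whenever $d\ge\aleph_2$, Hajnal's theorem gives a free set of size $d$. It indexes a system with gap $1/4$, so $h(C)>d$ by Lemma 2. ∎

Theorem A(3)(b) follows, the approximatively polyhedral case being [BH].

## 6. Proof of Theorem C

By a theorem of Jensen, $\diamondsuit$ yields a *free* (or *full*) Suslin tree $T$; see [T, §6] and [AS, §2]. The tree has a root. Each node has infinitely many immediate successors and has extensions at all higher levels. Nodes at limit levels are determined by their predecessors. Freeness means that for distinct nodes $u_1,\dots,u_n$ on one level, the tuples $(s_1,\dots,s_n)$ of nodes on a common level with $s_i\ge u_i$ again form a Suslin tree.

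Let $e_t$ be the indicator function of $T^t=\{s:s\ge t\}$, and let $X$ be the closed span of these functions in $\ell_\infty(T)$. This is a unital subalgebra of density $\aleph_1$. Let $C=\{x\in X:x\le0\}$. Then $V^*$ is the cone of positive functionals, it spans $X^*$, and $L=\{0\}$.

If $\mu\ge0$ and $\varepsilon>0$, the set $\{t:\mu(e_t)\ge\varepsilon\}$ contains no infinite antichain and no uncountable chain. By the Dushnik–Miller theorem it is countable. Thus every functional vanishes at all but countably many $e_t$, so $X$ is WLD [FGMZ].

It also follows that every nonempty countable intersection of half-spaces contains a line, and so lies outside $\mathcal H_C$. By (3), $p(C)=\aleph_2$.

We shall prove $|\mathcal H_C|\le\mathfrak c$. Since $\diamondsuit$ implies $\mathfrak c=\aleph_1$, Theorem A(2) then forces $h(C)=\aleph_1$ and $\operatorname{dens}\mathcal H_C=\mathfrak c$.

Let $A\in\mathcal H_C$. As $A+C=A$, the set $A$ has interior points. Hence the set $Y$ of finite rational combinations of the $e_t$ that belong to $A$ is dense in $A$. Take a countable elementary submodel $M$ of a large $H(\chi)$ with $T,Y\in M$, and put $\delta=M\cap\omega_1$.

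**Claim.** *$\sigma_A(\mu)=\sup\mu(Y\cap M)$ for every $\mu\ge0$.*

The claim shows that $A$ is determined by countably many rational combinations of the $e_t$. It therefore gives $|\mathcal H_C|\le\aleph_1^{\aleph_0}=\mathfrak c$.

To prove it, fix $\mu\ge0$, $y\in Y\setminus M$ and $\varepsilon>0$. Write $y=y_0+z$, where $y_0\in M$ uses nodes below level $\delta$ and $z$ uses nodes at levels at least $\delta$. Let $t_1,\dots,t_n$ be the distinct nodes of level $\delta$ lying at or below the nodes used in $z$. Write $t_i|\beta$ for the predecessor of $t_i$ at level $\beta$. Choose $\gamma<\delta$ such that the nodes $u_i=t_i|\gamma$ are distinct and
$$\mu(e_{u_i}-e_{t_i|\beta})<\varepsilon\qquad(\gamma\le\beta<\delta).$$
The numbers $N=\|z\|$ and $c_i=\max z(T^{u_i})$ are rational.

Let $S$ be the Suslin tree of tuples above $(u_1,\dots,u_n)$. Let $D$ consist of those $(s_1,\dots,s_n)\in S$ for which there is $y'\in Y$ such that $z'=y'-y_0$ satisfies
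$$\|z'\|\le N,\qquad z'=0\text{ off }\bigcup_iT^{u_i},\qquad z'=c_i\text{ on }T^{s_i}\ \ (i\le n).$$
Then $S,D\in M$.

For $\gamma\le\beta<\delta$, the tuple $(t_i|\beta)_i$ has an extension in $D$, with witness $y$. Indeed, $z$ vanishes on $T^{u_i}\setminus T^{t_i}$, which contains $t_i|\beta$. So $z$ takes the value $c_i$ at some node $s\ge t_i|\beta$. It has the same value on the cones above all but finitely many immediate successors of $s$. Choose such a successor for each $i$ and extend them to a common level.

Take in $M$ a maximal antichain of $S$ each of whose elements either lies in $D$ or has no extension in $D$. It is countable, so it lies below level $\delta$. It therefore contains some $(t_i|\beta)_i$, and this tuple must belong to $D$. By elementarity it has a witness $y'\in Y\cap M$. Pointwise on $T$,
$$y'-y\ge-2N\sum_{i\le n}(e_{u_i}-e_{t_i|\beta}).$$
Hence $\mu(y')\ge\mu(y)-2Nn\varepsilon$. Since $N$ and $n$ do not depend on $\varepsilon$, the claim follows. ∎

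## 7. Proof of Theorem D

**Proposition 6.** *Assume $\diamondsuit$. Let $T\subset2^{<\omega_1}$ be a downward closed tree of size $\aleph_1$ with exactly $\lambda$ branches of length $\omega_1$, where $\lambda=\lambda^{\aleph_0}$ is infinite. Then there is a compact $K\subset2^{\omega_1}$ such that $X=C(K)$ has the Kunen–Shelah property and*
$$|X^*|=\operatorname{dens}\mathcal H_0=\lambda.$$

**Deduction of Theorem D.** For the first assertion take $T=2^{<\omega_1}$.

For the second we use the standard model with a Jech–Kunen tree; the set-theoretic facts are in [K]. Start in the constructible universe, with a Kurepa tree $T\subset2^{<\omega_1}$ that has countable levels and $\aleph_2$ cofinal branches. Force with countable partial functions from $\omega_3$ to $2$. This preserves cardinals and forces $\diamondsuit$ and $2^{\aleph_1}=\aleph_3$. By Silver's lemma, countably closed forcing adds no cofinal branches to $T$.

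In the extension CH holds, so $\aleph_2^{\aleph_0}=\aleph_2$. Proposition 6 gives
$$2^{\aleph_0}=\aleph_1<\operatorname{dens}\mathcal H_0=\aleph_2<2^{\aleph_1}.$$
No cardinal of the form $2^\kappa$ or $2^{<\kappa}$ lies strictly between $2^{\aleph_0}$ and $2^{\aleph_1}$. ∎

The proof of the proposition is an inverse-limit construction in the tradition of Fedorchuk's hereditarily separable compact space of size $2^{\mathfrak c}$ [F], and of Ivanov's version for finite powers [I]. Here we must control arbitrary signed measures and also prescribe the number of points.

### 7.1. The space and its size

We construct closed sets $K_\alpha\subset2^\alpha$ for $\omega\le\alpha\le\omega_1$, with surjective restriction maps. Put $K_\omega=2^\omega$, take inverse limits at limit stages, and let $K=K_{\omega_1}$.

At a successor stage we choose $w_\alpha\in K_\alpha$ and a partition of $K_\alpha\setminus\{w_\alpha\}$ into open sets $U_0,U_1$, possibly empty. We put
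$$K_{\alpha+1}=\bigcup_{i=0,1}(U_i\cup\{w_\alpha\})\times\{i\}.$$
Thus $w_\alpha$ is the only point with two extensions. The partitions will be chosen in §7.2.

Enumerate $T$ injectively as $(t_\alpha)_{\omega\le\alpha<\omega_1}$, listing each node after its predecessors. Choose $w_\alpha$ so that
$$t_\beta{}^\frown i\subseteq t_\alpha\ \Longrightarrow\ w_\beta{}^\frown i\subseteq w_\alpha.$$
By induction the sequences to be extended form a chain, so this is possible. Incomparable nodes receive incompatible points. Each cofinal branch $b$ therefore gives a point $w_b=\bigcup\{w_\alpha:t_\alpha\subset b\}$ of $K$, and distinct branches give distinct points.

For $w\in K$, the nodes $t_\alpha$ with $w_\alpha\subset w$ form a chain. If this chain is uncountable, then $w$ is some $w_b$. If it is countable, then $w$ is the unique extension in $K$ of one of its countable initial segments. Hence $\lambda\le|K|\le\lambda+\mathfrak c=\lambda$.

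A nonatomic positive Radon measure on $K$ has a nonatomic projection to some $K_\delta$ with $\delta<\omega_1$, because nonatomicity is witnessed by countably many finite clopen partitions. By induction on the stages, it is the only positive measure with that projection. So there are at most $\mathfrak c$ nonatomic measures. Counting atomic parts gives
$$|X^*|=\lambda.\tag{7}$$

### 7.2. Choosing the partitions

A *pair* on $K_\alpha$ is a pair $m=(m^+,m^-)$ of positive Radon measures, each of mass at most 1. The pairs form a weak\* compact space, which is metrizable if $\alpha<\omega_1$. Write $m|\delta$ for the projection to $K_\delta$, and call $m$ a *lift* of $m|\delta$. The lift is *pure* if the restriction of each of $m^+,m^-$ to each fibre of $K_\alpha\to K_\delta$ is a multiple of a point mass.

Call a countably infinite family $(\nu_n)$ of pairs on $K_\delta$ *admissible* if

- $\nu_n^+$ and $\nu_n^-$ are mutually singular for every $n$;
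- each point is an atom of $\nu_n^++\nu_n^-$ for at most one $n$.

For such a family and $\alpha\ge\delta$, let $G_\alpha$ be the set of pairs $m$ on $K_\alpha$ with the following property: for every neighbourhood $O$ of $m$, there are infinitely many $n$ such that *all* lifts of $\nu_n$ to $K_\alpha$ lie in $O$. The set $G_\alpha$ is closed, and $G_\delta$ is the set of cluster points of the family. We want to preserve the statement
$$\text{every pure lift to }K_\alpha\text{ of a member of }G_\delta\text{ belongs to }G_\alpha.\tag{8}$$

It is trivial for $\alpha=\delta$. It passes to limit stages, since projections of pure lifts are pure and basic neighbourhoods come from earlier stages.

**Lemma 7.** *Let $\alpha<\omega_1$. Suppose (8) holds at $\alpha$ for countably many admissible families, on various $K_\delta$ with $\delta\le\alpha$. For any choice of $w=w_\alpha$, the partition $U_0,U_1$ can be chosen so that (8) holds at $\alpha+1$ for all these families.*

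*Proof.* We may assume there is at least one family. For a pair $m$ on $K_\alpha$ and $e=(e^+,e^-)\in\{0,1\}^2$, let $m_e$ be the lift to $K_{\alpha+1}$ that puts the mass $m^\pm(\{w\})$ at $(w,e^\pm)$. Every pure lift from $K_\delta$ to $K_{\alpha+1}$ has the form $m_e$, where $m$ is a pure lift to $K_\alpha$. So it suffices to arrange that $m_e\in G_{\alpha+1}$ for all $m\in G_\alpha$ and all $e$.

The following observation holds for any partition.

> Let $\pi_k$ be pairs on $K_{\alpha+1}$ with $\pi_k|\alpha\to m$. Suppose $\liminf_k\pi_k^\pm(O)\ge m^\pm(\{w\})$ for each sign and each clopen neighbourhood $O$ of $(w,e^\pm)$. Then $\pi_k\to m_e$.

Indeed, any cluster point is a lift of $m$ that puts the whole mass of the fibre over $w$ at the prescribed points.

For each family choose a countable $G'\subset G_\alpha$ such that every $m\in G_\alpha$ is a limit of pairs $m_k\in G'$ with $m_k^\pm(\{w\})\to m^\pm(\{w\})$. This is possible because the graph of $m\mapsto(m^+(\{w\}),m^-(\{w\}))$ is separable and metrizable. By the observation, $(m_k)_e\to m_e$. Since $G_{\alpha+1}$ is closed, it suffices to treat $m\in G'$.

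There are now countably many tasks, each consisting of a family, a pair $m\in G'$ and a value of $e$. List each task infinitely often. Fix a metric on $K_\alpha$ and a metric on its space of pairs. We construct clopen neighbourhoods $K_\alpha=W_1\supset W_2\supset\cdots$ of $w$.

Suppose the $k$-th task is $((\nu_n),m,e)$, with the family living on $K_\delta$. Since $m\in G_\alpha$, we can choose an index $n_k$, not used before, such that $\nu_{n_k}^\pm$ have no atom at $w|\delta$, and every lift $\pi$ of $\nu_{n_k}$ to $K_\alpha$ is within $1/k$ of $m$ and satisfies
$$\pi^\pm(W_k)>m^\pm(\{w\})-1/k.$$
Choose a clopen $Z\ni w|\delta$ with $\nu_{n_k}^\pm(Z)<1/k$. By mutual singularity, choose a clopen partition $K_\delta=P^+\cup P^-$ with $\nu_{n_k}^\pm(P^\mp)<1/k$.

Let $W_{k+1}\subset W_k$ be a clopen neighbourhood of $w$ that has diameter less than $1/k$ and projects into $Z$. Put the points of $W_k\setminus W_{k+1}$ that project into $P^\pm$ into $U_{e^\pm}$.

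This defines an open partition of $K_\alpha\setminus\{w\}$. Every lift $\pi_k$ of $\nu_{n_k}$ to $K_{\alpha+1}$ satisfies
$$\pi_k^\pm(W_k\times\{e^\pm\})>m^\pm(\{w\})-3/k.$$
By the observation, along the steps assigned to a fixed task, *every* choice of such lifts converges to $m_e$. Hence $m_e\in G_{\alpha+1}$. ∎

Measures on $2^{\omega_1}$ are coded by rational bounds for their values on cylinders. Thus $\diamondsuit$ provides, for each infinite $\delta<\omega_1$, a family $(\nu^\delta_\xi)_{\xi<\delta}$ of pairs on $2^\delta$ with the following property. For any sequence $(\nu_\xi)_{\xi<\omega_1}$ of pairs on $2^{\omega_1}$, there are stationarily many $\delta$ such that $\nu_\xi|\delta=\nu_\xi^\delta$ for all $\xi<\delta$.

At stage $\alpha$, apply Lemma 7 to all guesses with $\delta\le\alpha$ that are admissible families on $K_\delta$. This completes the construction, and (8) holds at $\omega_1$ for every admissible guess.

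### 7.3. The Kunen–Shelah property

Suppose a closed convex set $A\subset C(K)$ is not a countable intersection of half-spaces. Recursively choose $x_\xi\in C(K)$ and signed measures $\mu_\xi$ of norm at most 1 such that
$$\mu_\xi(x_\zeta)\le\sigma_A(\mu_\xi)<\mu_\xi(x_\xi)\qquad(\xi<\zeta<\omega_1).$$
Pass to an uncountable subsequence on which the $x_\xi$ are bounded and, for fixed rationals $r<r'$,
$$\mu_\xi(x_\zeta)\le r<r'\le\mu_\xi(x_\xi)\qquad(\xi<\zeta).$$
After small norm perturbations and a small change of $r,r'$, we may assume that each $\mu_\xi$ has finitely many atoms, all of rational mass.

By the $\Delta$-system lemma we may further assume that $\mu_\xi=\rho+\nu_\xi$, where $\rho$ is fixed and the measures $\nu_\xi$ have norm at most 1 and pairwise disjoint finite sets of atoms. Thin out once more so that $\rho(x_\xi)$ varies by less than $(r'-r)/2$. Then there is a real number $s$ with
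$$\nu_\xi(x_\zeta)<s<\nu_\zeta(x_\zeta)\qquad(\xi<\zeta<\omega_1).\tag{9}$$

Identify each $\nu_\xi$ with the pair given by its Jordan decomposition. Choose a correctly guessed $\delta$ of the form $M\cap\omega_1$, where $M$ is a countable elementary submodel containing $K$ and $(\nu_\xi)$.

The family $(\nu_\xi|\delta)_{\xi<\delta}$ is admissible. Indeed, mutual singularity, nonatomicity of the continuous parts, and distinctness of the atoms are all witnessed by clopen sets in $M$. Those sets depend only on coordinates below $\delta$.

Moreover, $\nu_\delta|\delta\in G_\delta$. To see this, let $O$ be a basic neighbourhood of $\nu_\delta$ given by rational bounds on cylinders below $\delta$. The set $\{\xi:\nu_\xi\in O\}$ belongs to $M$ and contains $\delta$. It therefore has infinitely many elements below $\delta$.

Now modify $\nu_\delta$. On each fibre over $K_\delta$ of positive $\nu_\delta^+$-measure, move that mass to a point where $x_\delta$ attains its maximum on the fibre. Do the same for $\nu_\delta^-$, using minima. The result is a pure lift $m$ of $\nu_\delta|\delta$ with
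$$m^+(x_\delta)-m^-(x_\delta)\ge\nu_\delta(x_\delta)>s.$$
By (8), $m\in G_{\omega_1}$. Since $\nu_\xi$ is a lift of $\nu_\xi|\delta$, some $\xi<\delta$ satisfies $\nu_\xi(x_\delta)>s$. This contradicts (9).

Thus $X$ has the Kunen–Shelah property. By (7) it has at most $\lambda^{\aleph_0}=\lambda$ closed convex subsets. As $X$ is infinite-dimensional, Theorem A(2) gives $\operatorname{dens}\mathcal H_0\ge|X^*|=\lambda$. This proves Proposition 6. ∎
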